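\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\eps{\varepsilon}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rough outer perturbations: a short proof]{A short proof of the
  global stability estimate for rough outer perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For bounded domains $\Omega\subset\Omega'$, Colbois, Girouard and
  Iversen estimated how much the Dirichlet eigenvalues of $\Omega'$
  increase when $\Omega'$ is cut down to a neighbourhood of $\Omega$, in
  terms of the first eigenvalue of $\Omega'\setminus\overline{\Omega}$.
  We prove their theorem in one page, using only the product rule and
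  the min-max principle. The proof gives a stronger inequality, whose
  constant is optimal and does not depend on the index of the eigenvalue.
\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $M$ is a complete Riemannian manifold and $\|\cdot\|$ is the
norm of $L^2(M)$. The Dirichlet eigenvalues of a bounded open set
$U\subset M$ are given by the min-max principle
$$\lambda_k(U)=\min_{\substack{E\subset H^1_0(U)\\ \dim E=k}}\
  \max_{u\in E\setminus\{0\}}\frac{\|\nabla u\|^2}{\|u\|^2},$$
functions in $H^1_0(U)$ being extended by zero. They decrease when $U$ is
enlarged, but even a large addition may change them very little, provided
that the added part has a high fundamental tone. See Daners~\cite{Daners}
for convergence results of this kind. Colbois, Girouard and
Iversen~\cite{CGI} made the phenomenon quantitative, with no regularity
assumption on the larger domain. The purpose of this note is to give a
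simpler proof of their main theorem.

\subsection{Statement of results}
Fix bounded domains $\Omega\subset\Omega'$ and an index $k\geq1$. As
in~\cite{CGI}, set
\begin{gather*}
  \Omega^\eps=\{x\in M: d(x,\Omega)<\eps\},\qquad
  \lambda=\lambda_k(\Omega'),\qquad
  \mu=\lambda_1(\Omega'\setminus\overline{\Omega}).
\end{gather*}
We assume that $\Omega'\setminus\overline{\Omega}$ is not empty, since
otherwise $\Omega^\eps\cap\Omega'=\Omega'$ for all $\eps>0$. The quantity
to be estimated is
\begin{gather}\label{DefD}
  D(\eps)=\lambda_k(\Omega^\eps\cap\Omega')-\lambda_k(\Omega')\geq0,
\end{gather}
which is called the \emph{global} term in~\cite{CGI}.

\subsubsection*{Global estimates}
The main theorem of~\cite{CGI} involves two sequences, defined by
$a_1=1$, $b_1=4$ and
$$a_k=1+\sum_{i<k}a_i^2,\qquad
  b_k=(1+8a_k)\bigl((1+\rho b_{k-1})(1+8a_k)+1\bigr),$$
where $\rho>0$ is an auxiliary parameter. All we use about them is that
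$a_k,b_k\geq1$.

\begin{theorem}[{\cite[Theorem 1.2]{CGI}}]\label{ThmCGI}
  Let $0<\alpha<\frac14$, and put
  $$\sigma=\left(\frac{\lambda}{\mu}\right)^{\frac12-2\alpha},\qquad
    \eps=\frac{2}{\sqrt{\lambda}}\left(\frac{\lambda}{\mu}\right)^{\alpha}.$$
  If $32a_k\sigma\leq1$, then $D(\eps)\leq b_k\sigma\lambda$.
\end{theorem}

In Section~\ref{SectionGlobal}, we obtain it as a consequence of the
following inequality.

\begin{theorem}\label{ThmMain}
  If $\mu>\lambda$, then for every $\eps>0$,
  \begin{gather}\label{IneqMain}
    D(\eps)\leq\frac{1}{\mu-\lambda}\left(\frac{\pi}{2\eps}\right)^4.
  \end{gather}
\end{theorem}

\begin{remark}
  For the value of $\eps$ in Theorem~\ref{ThmCGI}, this gives
  $D(\eps)\leq\sigma^2\lambda$ as soon as $\sigma^2\leq\frac12$. Thus the
  exponent is doubled, and the constants $a_k$ and $b_k$ are not needed.
\end{remark}

\subsubsection*{Local estimates}
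Bounds of the form
$\lambda_k(\Omega)-\lambda_k(\Omega^\eps)\leq C\eps^\gamma$ are a separate
matter. They concern $\Omega$ alone and require geometric hypotheses
(see~\cite{Davies} and~\cite[Section 3]{CGI}), and we neither use nor
reprove them. Whenever such a bound holds and $\mu>\lambda$,
Theorem~\ref{ThmMain} and the inclusion
$\Omega^\eps\cap\Omega'\subset\Omega^\eps$ give
$$0\leq\lambda_k(\Omega)-\lambda_k(\Omega')\leq
  C\eps^\gamma+\frac{1}{\mu-\lambda}\left(\frac{\pi}{2\eps}\right)^4.$$

\subsubsection*{Sharpness}
Section~\ref{SectionSharp} is a complement, and plays no part in the
proofs of the two theorems. We show there that the constant
in~\eqref{IneqMain} cannot be lowered, and that the same argument yields a
sharp bound which is exponentially small in $\eps\sqrt{\mu-\lambda}$.

\subsection{Discussion of results}
The proof in~\cite{CGI} multiplies each eigenfunction of $\Omega'$ by a
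cutoff function. A second cutoff function shows that the eigenfunctions
have little mass away from $\Omega$. This is used to bound the energies of
the truncated functions and to show that they are almost orthonormal.
They are then orthonormalized by a quantitative Gram--Schmidt induction
adapted from Bertrand and Colbois~\cite{BC}, which is the source of $a_k$
and $b_k$. We know of no other proof in the literature.

None of these estimates is needed here. We split a function $f$ into an
inner part $f\cos\theta$ and an outer part $f\sin\theta$. This preserves
mass exactly, and costs $\int f^2|\nabla\theta|^2$ in energy. The angle
$\theta$ turns slowly where the inner part dominates and quickly where the
outer part does. The outer part then pays for most of the cost, because
its Rayleigh quotient is at least $\mu$.

The splitting identity is the classical IMS localization formula
\cite[Theorem 3.2]{CFKS}. The idea of tailoring the partition of unity so
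that the localization error can be absorbed comes from the theory of
many-body Schr\"odinger operators; see Sigal~\cite{Sigal}, Vugalter and
Zhislin~\cite[Lemma 5.1]{VZ}, and the account in~\cite[Section 2]{BBV}.
The formula has been used for Dirichlet eigenvalues of general open sets,
for instance in~\cite{BHV}. Cutting off the whole span of the first $k$
eigenfunctions at once is also standard; see~\cite{Davies}
and~\cite[Section 3.3]{CGI}. The exponential rate of
Section~\ref{SectionSharp} is the one suggested by Agmon's
theory~\cite{Agmon}. Our contribution is the choice of angle for the
present problem, and the sharp inequalities that result from it.

\section{Global estimates}\label{SectionGlobal}

We use a standard fact about Sobolev spaces: if $f\in H^1_0(\Omega')$ and
$g\geq0$ is bounded and Lipschitz, then
$gf\in H^1_0(\Omega'\cap\{g>0\})$. Indeed, by density it suffices to
consider $f\in C_0^\infty(\Omega')$. The Lipschitz functions $(g-t)_+f$
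then have compact support in $\Omega'\cap\{g>0\}$, and tend to $gf$ in
$H^1$ as $t\searrow0$.

\begin{lemma}\label{LemmaAngle}
  Let $a>0$ and $0<b<\mu-\lambda$. Suppose that
  $\theta:M\to[0,\frac{\pi}{2}]$ is a Lipschitz function, equal to $0$ on
  $\overline{\Omega}$ and to $\frac{\pi}{2}$ outside $\Omega^\eps$, such
  that
  \begin{gather}\label{IneqAngle}
    |\nabla\theta|^2\leq a\cos^2\theta+b\sin^2\theta
    \quad\text{almost everywhere.}
  \end{gather}
  Then $D(\eps)\leq a$.
\end{lemma}

\begin{proof}
  Let $E$ be the span of the first $k$ eigenfunctions of $\Omega'$. For
  $f\in E$, put
  $$u=f\cos\theta\in H^1_0(\Omega^\eps\cap\Omega'),\qquad
    v=f\sin\theta\in H^1_0(\Omega'\setminus\overline{\Omega}).$$
  Then $u^2+v^2=f^2$, and the product rule gives
  $$|\nabla u|^2+|\nabla v|^2=|\nabla f|^2+f^2|\nabla\theta|^2
    \leq|\nabla f|^2+au^2+bv^2.$$
  Integrate, and use $\|\nabla v\|^2\geq\mu\|v\|^2$ together with
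  $\|\nabla f\|^2\leq\lambda\|f\|^2=\lambda\|u\|^2+\lambda\|v\|^2$. The
  result is
  $$\|\nabla u\|^2+(\mu-\lambda-b)\|v\|^2\leq(\lambda+a)\|u\|^2.$$
  Since $\mu-\lambda-b>0$, we see that $u=0$ forces $v=0$, and hence
  $f=0$. So the functions $u$ form a $k$-dimensional subspace of
  $H^1_0(\Omega^\eps\cap\Omega')$, on which
  $\|\nabla u\|^2\leq(\lambda+a)\|u\|^2$. By the min-max principle,
  $\lambda_k(\Omega^\eps\cap\Omega')\leq\lambda+a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
  Let $\omega=\frac{\pi}{2\eps}$. Take $0<b<\mu-\lambda$ and
  $a=\omega^4/b$. Define
  $$\Theta(t)=\arctan\left(\frac{\sqrt a}{\omega}\tan\omega t\right)
    \ \text{ for }0\leq t<\eps,\qquad
    \Theta(t)=\frac{\pi}{2}\ \text{ for }t\geq\eps.$$
  This function is continuous, and on $(0,\eps)$ it satisfies
  $$\Theta'=\sqrt a\,(1+\tan^2\omega t)\cos^2\Theta
    =\sqrt a\cos^2\Theta+\sqrt b\sin^2\Theta.$$
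  Hence $\Theta$ is Lipschitz, and
  $(\Theta')^2\leq a\cos^2\Theta+b\sin^2\Theta$ by convexity of the
  square. As $d(\cdot,\Omega)$ is $1$-Lipschitz,
  Lemma~\ref{LemmaAngle} applies to $\theta=\Theta(d(\cdot,\Omega))$ and
  gives $D(\eps)\leq\omega^4/b$. Now let $b\nearrow\mu-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCGI}]
  The hypothesis implies $\sigma^2\leq\frac12$. Since
  $\sigma^2=(\lambda/\mu)^{1-4\alpha}$ and $0<1-4\alpha<1$, it follows
  that $\lambda/\mu\leq\frac12$, that is, $\mu-\lambda\geq\mu/2$.
  Moreover, $\eps^4\mu=16/(\sigma^2\lambda)$. Theorem~\ref{ThmMain}
  therefore gives
  \[
    D(\eps)\leq\frac{\pi^4}{8\eps^4\mu}
    =\frac{\pi^4}{128}\,\sigma^2\lambda
    \leq\sigma^2\lambda\leq b_k\sigma\lambda.\qedhere
  \]
\end{proof}

\section{Sharpness}\label{SectionSharp}

\subsection{The optimal angle}
The fastest way to turn allowed by~\eqref{IneqAngle} is to follow the
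solution $\Theta:\R\to\R$ of
\begin{gather}\label{EqODE}
  \Theta'=\sqrt{a\cos^2\Theta+b\sin^2\Theta},\qquad\Theta(0)=0.
\end{gather}
For $a,b>0$, it reaches $\frac{\pi}{2}$ at time
$$L(a,b)=\int_0^{\pi/2}\frac{dt}{\sqrt{a\cos^2t+b\sin^2t}}.$$
The function $L$ is continuous and decreasing in each variable, and
$L(0,b)=\infty$.

\begin{proposition}\label{PropOptimal}
  If $\mu>\lambda$, then $\eps\leq L(D(\eps),\mu-\lambda)$ for every
  $\eps>0$.
\end{proposition}

\begin{proof}
  Otherwise $D(\eps)>0$, and there are $0<a<D(\eps)$ and
  $0<b<\mu-\lambda$ with $L(a,b)<\eps$. With $\Theta$ as
  in~\eqref{EqODE}, Lemma~\ref{LemmaAngle} applies to
  $\theta=\min\{\Theta(d(\cdot,\Omega)),\frac{\pi}{2}\}$. It gives
  $D(\eps)\leq a$, a contradiction.
\end{proof}

\begin{remark}
  With $\kappa=\sqrt{\mu-\lambda}$, the proposition reads
  $\kappa\eps\leq L(D(\eps)/\kappa^2,1)$. The complete elliptic integral
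  satisfies $L(x,1)=\log(4/\sqrt{x})+o(1)$ as $x\searrow0$
  \cite[(19.12.1)]{NIST}. Hence, uniformly in $M$, $\Omega$, $\Omega'$
  and $k$,
  $$D(\eps)\leq(16+o(1))\,\kappa^2e^{-2\kappa\eps}
    \qquad\text{as }\kappa\eps\to\infty.$$
\end{remark}

\subsection{Examples}
Fix $a,b>0$, let $\ell=L(a,b)$, and let $\Theta$ solve~\eqref{EqODE}. Then
$\Theta$ is odd, $\Theta(x+2\ell)=\Theta(x)+\pi$, and
$\Theta''=(b-a)\sin\Theta\cos\Theta$. Equip the torus
$T=(\R/2\ell\Z)\times(\R/\Z)$ with the metric
$dx^2+\Theta'(x)^{-4}dy^2$. On functions of $x$, the Laplacian is
$\Delta h=h''-2(\Theta''/\Theta')h'$. Consequently,
\begin{align*}
  -\Delta\cos\Theta&=(\Theta')^2\cos\Theta-\Theta''\sin\Theta=a\cos\Theta,\\
  -\Delta\sin\Theta&=(\Theta')^2\sin\Theta+\Theta''\cos\Theta=b\sin\Theta.
\end{align*}
These two functions are positive on the cylinders $\{|x|<\ell\}$ and
$\{0<x<2\ell\}$ respectively, and vanish at their ends. So the first
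Dirichlet eigenvalues of these cylinders are $a$ and $b$.

For $0<s<\ell$, take $k=1$, $\eps=\ell-s$ and
$$M=T\times\R,\qquad\Omega'=T\times(0,1),\qquad
  \Omega=\{|x|<s\}\times(0,1).$$
Then $\Omega^\eps\cap\Omega'=\{|x|<\ell\}\times(0,1)$ and
$\Omega'\setminus\overline{\Omega}\subset\{0<x<2\ell\}\times(0,1)$.
Separation of variables gives $\lambda=\pi^2$, $D(\eps)=a$ and
$\mu-\lambda\geq b$. Therefore
$$\ell-s=\eps\leq L(D(\eps),\mu-\lambda)\leq\ell.$$
Letting $s\searrow0$ shows that Proposition~\ref{PropOptimal} is sharp for
every pair $(a,b)$.

When $a=b$, the manifold is flat and $\ell=\pi/(2\sqrt a)$, so that
$$D(\eps)(\mu-\lambda)\geq a^2
  =\left(1-\frac{s}{\ell}\right)^4\left(\frac{\pi}{2\eps}\right)^4.$$
Thus the constant in~\eqref{IneqMain} is optimal, even among flat
manifolds.

\end{document}
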